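# An Approximability Dichotomy for TSP in Homogeneous Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which homogeneous Riemannian manifolds admit an approximation scheme for the TSP. Every such manifold is quasi-isometric to a triangulable Lie group. If the weights of this group lie on one ray, we give a deterministic $(1+\varepsilon)$-approximation running in $f(\varepsilon)n^{O(1)}$ time. In every other case there is no polynomial-time approximation scheme unless $\mathsf{NP}\subseteq\mathsf{P/poly}$. For explicitly given groups, the assumption $\mathsf P\ne\mathsf{NP}$ suffices.

Thus a symmetric space of noncompact type has an approximation scheme exactly when its rank is one, and Sol is the only Thurston geometry without one. The algorithm rests on the fact that, in the first case, the group is a union of doubling sheets that merge in a common direction. The lower bound draws arbitrary graphs with well-separated edges in a ball of logarithmic radius.

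## 1 Introduction

In the traveling salesman problem (TSP) we are given $n$ points of a metric space and seek a shortest closed tour through them. How well this can be approximated depends on the space. There is a polynomial-time approximation scheme (PTAS) in $\mathbb R^d$ for fixed $d$ [Aro98, Mit99, RS98, KNW25], and more generally in doubling metrics [BGK16]. Unless $\mathsf P=\mathsf{NP}$, there is none in general metrics [PY93] or in Euclidean space of dimension $O(\log n)$ [Tre00].

Negatively curved spaces have fixed dimension but are not doubling. Krauthgamer and Lee [KL06] gave a PTAS for a class of Gromov-hyperbolic spaces. Recently, Kisfaludi-Bak, Odak, Singh and van Wordragen [KOSW26] obtained a randomized scheme for hyperbolic space $\mathbb H^d$ with running time $2^{O(1/\varepsilon^{d-1})}n^{1+o(1)}$. Their stated long-term aim is optimization in general non-doubling Riemannian manifolds, and they ask for algorithms in curved spaces or for lower bounds excluding them.

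These algorithms need the space to be either doubling or tree-like at large scales. Many classical geometries are neither. Examples are $\mathbb H^2\times\mathbb R$, the products of hyperbolic spaces used to represent data [GSGR19], the manifold of positive definite matrices, and the three-dimensional geometry Sol. All of them are *homogeneous*: their isometries act transitively.

**Problem 1.** Which homogeneous Riemannian manifolds admit a PTAS for TSP?

### 1.1 Our results

The answer can be read off a Lie algebra. A simply connected Lie group $G$ is *triangulable* if its Lie algebra $\mathfrak g$ has a basis in which every map $\mathrm{ad}\,A=[A,\cdot]$ is upper triangular. The diagonal entries are linear functions of $A$, called the *weights*. We call $G$ **thin** if all weights are nonnegative multiples of one linear function, and **thick** otherwise. This division and its terminology come from Hume, Mackay and Tessera [HMT22], who studied it in connection with Poincaré profiles.

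Every connected homogeneous Riemannian manifold $M$ is quasi-isometric to a triangulable group, which we call a *model* of $M$. We call $M$ *explicit* if it is itself a triangulable group with a left-invariant metric, and its structure constants in some orthonormal basis are algebraic numbers.

**Theorem 1.** *Let $M$ be a connected homogeneous Riemannian manifold with model $G$.*

1. *If $G$ is thin, then for every $\varepsilon>0$ there is a deterministic $(1+\varepsilon)$-approximation for TSP in $M$ with running time $f_M(\varepsilon)n^{O(1)}$.*
2. *If $G$ is thick, then there is $\varepsilon_0>0$ such that TSP in $M$ has no polynomial-time $(1+\varepsilon_0)$-approximation unless $\mathsf{NP}\subseteq\mathsf{P/poly}$. If $M$ is explicit, it has none unless $\mathsf P=\mathsf{NP}$.*

The algorithm accesses $M$ through the primitives listed in Section 2. The lower bound holds even if the distance matrix is part of the input.

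A symmetric space of noncompact type has its Iwasawa group $AN$ as a model, and the nonzero weights are the positive restricted roots. They lie on a ray exactly when the rank is one. Compact and Euclidean factors add no nonzero weights. Nil is nilpotent, $\widetilde{\mathrm{SL}_2(\mathbb R)}$ is quasi-isometric to $\mathbb H^2\times\mathbb R$, and Sol has two opposite weights. We obtain the following.

**Corollary 2.** *Assume $\mathsf{NP}\not\subseteq\mathsf{P/poly}$. A simply connected symmetric space admits a PTAS for TSP if and only if its factor of noncompact type has rank at most one. All Thurston geometries except Sol admit a PTAS. For Sol, for $\mathbb H^2\times\mathbb H^2$, and for positive definite $3\times3$ matrices with the affine-invariant metric, $\mathsf P\neq\mathsf{NP}$ already excludes a PTAS.*

To our knowledge, no scheme had been published for $\mathbb H^2\times\mathbb R$, and no hardness of approximation for any fixed homogeneous manifold. The lower bound does not use the Exponential Time Hypothesis, refutations of which have recently been announced (see the discussion in [Bar26]).

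Part 1 in fact holds in every geodesic space of bounded geometry that comes with a quasi-isometric embedding into a thin group. By [BS00], this includes Hadamard manifolds of pinched negative curvature and their products with $\mathbb R^k$. Our function $f_M$ grows very quickly, and in $\mathbb H^d$ the randomized algorithm of [KOSW26] is much faster.

### 1.2 Overview of our techniques, comparison with earlier work

**Sheets.** The hybrid tree of [KOSW26] uses the coordinates of the half-space model and has boundedly many children per cell. We use instead a decomposition of a thin group into copies of a nilpotent group, called *sheets*. Each sheet is doubling, and nearby sheets approach each other exponentially as a height function increases. This one property supplies all the geometry that we need.

**Our algorithm.** We follow Klein's framework [Kle08]: build a light spanner, contract a cheap set of links to obtain small treewidth, and apply dynamic programming. The contraction step faces two challenges.

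- **Ch1.** The boundary of a cell need not be doubling, so it cannot be served by few portals. We show that a dense piece has a small set of centers whose neighborhoods split it into sparse parts. We cut around these centers at a distance chosen uniformly on a logarithmic scale.
- **Ch2.** There are about $\log n$ scales, so we cannot pay an $\varepsilon$ fraction at each. As in [Aro98, BGK16], we pay only where the network is dense. We charge these payments to the growth of the sum of the diameters of the pieces, a telescoping argument reminiscent of Jones's traveling salesman theorem [Jon90].

**The lower bound.** A thick group contains one of two small subalgebras [HMT22]. We use them to draw any bounded-degree graph so that the lengths of the edges are comparable to the distances between disjoint edges. A quasi-isometry controls distances only up to constant factors, which is too coarse for ordinary gadgets. We therefore replace the edges by ladders like the strips of Itai, Papadimitriou and Szwarcfiter [IPS82], which cost the same whether the tour passes through them or returns. Only the gaps between ladders then matter, and these can be tuned exactly. Terminals placed densely along separated curves are also used for Steiner trees in [Bar26].

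### 1.3 Organization of the paper

Section 3 develops the geometry of thin groups, and Section 4 proves the structure theorem. Section 5 gives the algorithm and Section 6 the lower bound. Section 7 lists open questions.

## 2 Preliminaries

We write $d$ for distance and $\log$ for the binary logarithm. Constants in $O(\cdot)$ depend only on the space, unless a subscript says otherwise. A set is *$r$-separated* if distinct points are at distance at least $r$. An *$r$-net* is a maximal $r$-separated subset.

A map $\varphi$ is a *quasi-isometric embedding* if for some $\kappa$ and all $x,y$,
$$d(x,y)/\kappa-\kappa\le d(\varphi(x),\varphi(y))\le\kappa\, d(x,y)+\kappa .$$
It is a *quasi-isometry* if in addition every point is within distance $\kappa$ of its image. A space has *bounded geometry* if for every $\rho$ there is $K$ such that each ball of radius $r\le\rho$ is covered by $K$ balls of radius $r/2$. It is *doubling* if one $K$ works for all $\rho$.

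Homogeneous manifolds have bounded geometry. In a geodesic space of bounded geometry, a $1$-separated set of diameter $\rho\geq1$ has $2^{O(\rho)}$ points. A simply connected nilpotent Lie group with a left-invariant Riemannian metric is doubling [Gui73].

**Known results.** A homogeneous manifold is quasi-isometric to the identity component of its isometry group, and every connected Lie group is quasi-isometric to a triangulable one [Cor08, Lemma 6.7]; see also [CKL+17]. Hence models exist. We use two further results.

**Theorem 3** ([PY93] with the PCP theorem [ALM+98]; see [KMR97]). *There are constants $B$ and $c_0>0$ such that it is NP-hard to distinguish two kinds of $n$-vertex graphs of maximum degree at most $B$: Hamiltonian graphs, and graphs in which every cyclic order of the vertices has at least $c_0n$ non-adjacent consecutive pairs.*

**Theorem 4** (see [Le20]). *Given an edge-weighted graph on $n$ vertices and a tree decomposition of width $t$, a shortest closed walk through a prescribed vertex set can be found in $2^{O(t)}n^{O(1)}$ time.*

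**Networks.** A *network* is a finite graph whose vertices are located at points of $M$. The length of an edge is the distance between its ends, and $\mathrm{len}$ denotes total length. The *diameter* of a subgraph is the diameter of its vertex set in $M$. A *link* is any pair of vertices, again with their distance as its length. The *classes* of a set $Z$ of links are its connected components. The graph $\Gamma/Z$ is obtained from the network $\Gamma$ by identifying each class to one vertex.

**Model of computation.** The manifold is fixed, and the algorithm runs on a real RAM. It can compute, in one step, the distance between two points, a point at a given position on a shortest path, and the quasi-isometry to the model. It can also evaluate group operations and distances in the model and in its subgroup $N$ defined below.

## 3 Sheets, Covers, Separators and Hubs

In Sections 3–5, $M$ is a geodesic space of bounded geometry and $\varphi:M\to G$ is a quasi-isometric embedding into a thin group. We may assume that $G$ has a nonzero weight $h$, since otherwise we can multiply $G$ by the group $\{x\mapsto ax+b: a>0\}$.

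### 3.1 Sheets

Choose $A\in\mathfrak g$ with $h(A)=1$. Write $\mathfrak g=\mathfrak e\oplus\mathfrak n$, where $\mathfrak n$ is the generalized $0$-eigenspace of $\mathrm{ad}\,A$ and $\mathfrak e$ is the sum of the other generalized eigenspaces. All eigenvalues are nonnegative, so $\mathfrak e$ is an ideal and $\mathfrak n$ is a subalgebra.

A weight vanishing at $A$ is zero. Hence $\mathfrak n$ acts on itself with zero weights and is nilpotent, while its weights on $\mathfrak e$ are positive multiples of $h$. Thus $G=E\rtimes N$ with $N$ nilpotent. The weight $h$ integrates to a homomorphism $h:G\to\mathbb R$, the *height*, which is trivial on $E$.

All left-invariant Riemannian metrics on $G$ are bi-Lipschitz equivalent. We choose one in which $\mathfrak e\perp\mathfrak n$ and $A$ is a unit vector orthogonal to $\ker h$. Then $h$ and the projection $G\to N$ are $1$-Lipschitz. Put $a^t=\exp(tA)$. Right multiplication by $a^t$, for $t\ge0$, moves a point by at most $t$ and raises it by $t$.

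For $x\in M$ write $\varphi(x)=e_x\bar x$ with $e_x\in E$ and $\bar x\in N$, and put $h(x)=h(\bar x)$. The *sheet* of $x$ consists of the points
$$x[b]=e_xb,\qquad b\in N.$$
The map $b\mapsto x[b]$ is $1$-Lipschitz, and $x[\bar x]=\varphi(x)$.

**Lemma 5 (merging).** *There is $C_1\ge1$ such that the following hold for all $r\ge1$.*

1. *If $d(x,y)\le4r$, then $d(\bar x,\bar y)\le C_1r$.*
2. *Suppose that $x$ and $y$ are joined by at most $2^r$ steps of length at most $4r$, through points of height at most $t$. If $b\in N$ satisfies $d(b,\bar x)\le2^r$ and $h(b)\ge t+C_1r$, then $d(x[b],y[b])\le1$.*

*Proof.* The first claim is immediate. For the second, note that $\mathfrak n$ is nilpotent, so $\mathfrak e$ is a direct sum of $N$-invariant generalized weight spaces. On each of them $\mathrm{Ad}(p)=e^{c\,h(p)}U(p)$, where $c>0$ and $U$ is a unipotent representation of $N$. A product of $j$ bounded unitriangular matrices has norm $j^{O(1)}$. Therefore, for $p\in N$ with $h(p)\ge0$,
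$$\|\mathrm{Ad}(p^{-1})|_{\mathfrak e}\|\le(2+d(1,p))^{O(1)}\,e^{-\Omega(h(p))}.\tag{1}$$

Join the images of the given points by shortest paths in $G$. This gives a path $e(\tau)p(\tau)$ of length $2^{O(r)}$ and height at most $t+O(r)$. The $\mathfrak e$-component of its left-invariant velocity is $\xi=\mathrm{Ad}(p^{-1})(e^{-1}\dot e)$.

The path $e(\tau)b$ joins $x[b]$ to $y[b]$ and has left-invariant velocity $\mathrm{Ad}((p^{-1}b)^{-1})\xi$. We have $d(1,p^{-1}b)\le2^{O(r)}$ and $h(p^{-1}b)\ge C_1r-O(r)$. By (1), its length is at most $1$ when $C_1$ is large. ∎

### 3.2 Three consequences

The first consequence is an algorithmic form of finite Assouad–Nagata dimension, which is known for connected Lie groups [HP13].

**Lemma 6 (covers).** *There is an integer $c$ such that, given $s>0$ and a finite $V\subset M$, we can partition $V$ into cells of diameter at most $s/2$ and color them with $c$ colors, so that distinct cells of the same color are more than $s/c$ apart.*

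*Proof.* We use the following *basic construction at scale $\rho$*. Take the Voronoi cells of a $\rho$-net and color them greedily, so that centers within distance $3\rho$ get different colors. Cells have diameter at most $2\rho$, and cells of one color are more than $\rho$ apart. The number of colors is $O(1)$ in $N$, and also in $M$ and $G$ when $\rho=O(1)$. This settles the case $s=O(1)$.

Otherwise let $r=s/C$ for a large constant $C$; we may assume that $r$ is large. Apply the basic construction at scale $C_1r$ to the projections $\bar x$. For a cell $Q$ with center $p$, put $b_Q=p\,a^{2C_1r}$. Apply the basic construction at scale $1$ to the points $x[b_Q]$ with $\bar x\in Q$. This partitions $V$, and we color each cell by its pair of colors.

Suppose that $x,y$ have the same pair of colors and $d(x,y)\le r$. Their projections lie in the same $Q$, and Lemma 5 gives $d(x[b_Q],y[b_Q])\le1$. So they lie in the same cell. Finally, $\varphi(x)$ is within $O(r)$ of $x[b_Q]$, so cells have diameter $O(r)$, which is at most $s/2$ for large $C$. ∎

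In the next lemma it is essential that $C_0$ does not depend on $\lambda$ and $\theta$.

**Lemma 7 (separators).** *There is $C_0$ such that for all $\lambda,\theta\in(0,1)$ there is $q$ with the following property. Let $Y\subset M$ be $r$-separated with diameter at most $r/\lambda^2$, and call two points adjacent if their distance is at most $4r$. We can compute $Y^*\subseteq Y$ with $|Y^*|\le\theta|Y|$ such that, after deleting all points within distance $C_0r$ of $Y^*$, every connected component of $Y$ has at most $q$ points.*

*Proof.* If $r$ is at most a constant $r_0(\lambda,\theta)$, then $|Y|$ is bounded and we take $Y^*=\emptyset$. Assume that $r>r_0$. Since $N$ is doubling, an $r$-separated set of projections of points of $Y$ has at most $k=k(\lambda)$ elements. Put $q_0=\lceil2k/\theta\rceil$.

Start with $Y'=Y$, and repeat the following round while $Y'$ has a component with more than $q_0$ points. Let $t$ be minimal such that the set $Y'_{\le t}$ of points of height at most $t$ has such a component. Pick $y_0$ in that component, and let $B_i$ be the set of points within $i$ hops of $y_0$ in $Y'_{\le t}$. Take the first $i\ge q_0$ with
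$$|B_{i+1}\setminus B_i|\le\tfrac\theta2|B_i|.$$
Then $|B_i|>q_0$. Since $\log|Y|=O(r/\lambda^2)$, we also have $i=O_{\lambda,\theta}(r)$.

Let $U$ be the set of points of $B_i$ with height at least $t-C_1r$. For $y\in U$ and large $r_0$, Lemma 5 applies to $y_0$, $y$ and $b=\bar y\,a^{2C_1r}$. It shows that
$$d(\varphi(y),y_0[\bar y])\le4C_1r+1.$$
Consequently, two points of $U$ whose projections are within distance $r$ are within distance $C_0r$ in $M$, where $C_0$ depends only on $C_1$ and $\varphi$. So we can choose at most $k$ points of $U$ such that all of $U$ is within distance $C_0r$ of them. Add these points and $B_{i+1}\setminus B_i$ to $Y^*$, and remove $B_i$ from $Y'$.

The sets $B_i$ of different rounds are disjoint, and a round adds at most $k+\theta|B_i|/2\le\theta|B_i|$ points. Hence $|Y^*|\le\theta|Y|$.

Consider a component that remains after the deletion in the statement. If none of its points is removed from $Y'$, it has at most $q_0$ points. Otherwise consider the first round that removes one of them. Undeleted points of $B_i$ have height less than $t-C_1r$. Their neighbors in $Y'$ therefore have height less than $t$ and lie in $B_{i+1}$. As $B_{i+1}\setminus B_i$ is deleted, the component lies in $B_i$ and below height $t$. By minimality of $t$, it has at most $q_0$ points. ∎

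**Lemma 8 (hubs).** *Given $\varepsilon\in(0,1)$, $\ell>0$ and a finite $\varepsilon\ell$-separated set $U\subset M$, we can compute a network of length $O_\varepsilon(\ell|U|)$ in which all $y,y'\in U$ with $d(y,y')\le2\ell$ are joined by a path of length at most $d(y,y')+\varepsilon\ell$.*

*Proof.* If $\ell=O_\varepsilon(1)$, each point has $O_\varepsilon(1)$ such partners, and we use direct edges. Otherwise let $r=\varepsilon\ell/C$ for a large constant $C$. We may assume that $r$ is large in terms of $\varepsilon$.

For each pair $y,y'$, mark a shortest path at spacing $r$, including its ends, and let $z$ be the highest marked point. Take an $r$-net of the points $\bar z\,a^{2C_1r}$ over all pairs, and assign to each pair its nearest net point $b$. By Lemma 5, $z[b]$ is within distance $1$ of both $y[b]$ and $y'[b]$.

Now take a $1$-net of the points $z[b]$, and group the pairs by their nearest net point. In each group choose the point $z$ of one pair as the *hub*, and join it to both members of every pair in the group. Since $\varphi(z)$ is within $O(r)$ of $z[b]$, all points $z$ of a group are within $O(r)\le\varepsilon\ell/2$ of the hub. This gives the required paths.

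For a fixed $y$, every point $b$ that occurs lies within $O(\ell)$ of $\bar y$, so there are $O_\varepsilon(1)$ of them. For each such $b$, only $O(1)$ points of the $1$-net lie within distance $2$ of $y[b]$. Thus $y$ receives $O_\varepsilon(1)$ edges, each of length at most $3\ell$. ∎

## 4 Structure Theorem

**Theorem 9 (structure theorem).** *Let $\eta\in(0,1)$, and let $\Gamma$ be a connected network with $m\ge4$ edges. In $O_\eta(1)\cdot m^{O(1)}$ time we can compute a subdivision $\Gamma'$ of $\Gamma$ along shortest paths, a set $Z$ of links with $\mathrm{len}(Z)=O(\eta)\,\mathrm{len}(\Gamma)$, and a tree decomposition of $\Gamma'/Z$ of width $O_\eta(\log\log m)$.*

We first describe how to cut a single piece. The important feature of the cost bound (c) is that it involves only scales at which the piece is dense.

**Lemma 10 (cutting).** *For every $\eta>0$ there are $k$ and a power of two $\lambda\le1/2$ with the following property. Let $R$ and $u$ be powers of two with $u\le r:=\lambda^2R$. Let $H$ be a connected network of diameter at most $R$ whose edges have length at most $u/8$. For each power of two $\sigma\in[u,r]$, fix a $\sigma$-net $Y_\sigma$ of its vertices and put $w_\sigma=\sigma|Y_\sigma|$.*

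*We can compute an edge set $F$, with set of endpoints $X$, and a set $Z$ of links on $X$ such that:*

- *(a) Every component of $H-F$ has diameter at most $\lambda R$.*
- *(b) $|F|=O(\mathrm{len}(H)/r)$.*
- *(c) $\mathrm{len}(Z)\le O(u\,\mathrm{len}(H)/r)+\eta\sum_{\sigma:\,w_\sigma>16R}(\sigma/r)\,w_\sigma$.*
- *(d) The ends of each edge of $F$ lie in one class. Moreover, $X$ is partitioned into unions of classes $X_0,X_1,\dots$, where $X_0$ has at most one class and each other part has at most $k$. Every component of $H-F$ meets at most one part other than $X_0$.*

*Proof.* We begin with two general estimates.

**Linking.** For a vertex set $X$, let $\kappa_\sigma(X)$ be the number of points of $Y_\sigma$ within distance $\sigma$ of $X$. Joining all points of $X$ at distance at most $2\sigma$ leaves at most $\kappa_\sigma(X)$ components. Double this threshold repeatedly, starting with $\sigma=u$. For each scale $\rho\le r$ we obtain a forest $Z_\rho$ on $X$ that has links of length at most $2\rho$ and connects all pairs at distance at most $2\rho$. It has at most $\kappa_\rho(X)$ classes, and
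$$\mathrm{len}(Z_\rho)\le2u|X|+4\sum_{u\le\sigma<\rho}\sigma\,\kappa_\sigma(X).\tag{2}$$

**Level cuts.** For a $1$-Lipschitz function $f$ and a number $t$, the *level cut* consists of the edges $vv'$ with $f(v)\le t<f(v')$. A point $y\in Y_\sigma$ can be within distance $\sigma$ of its endpoints only if $|f(y)-t|\le2\sigma$. So if $t$ is random with density at most $1/D$, the cut $F'$ and its endpoints $X'$ satisfy
$$\mathbb E|F'|\le\mathrm{len}(H)/D,\qquad\mathbb E\,\kappa_\sigma(X')\le4w_\sigma/D.\tag{3}$$

**Reducing the diameter.** Apply Lemma 6 with $s=\lambda R$. Let $f_i$ be the distance to the union of the cells of color $i$. Choose $t'$ uniformly in $[0,s/(4c)]$. Let $F'$ be the union of the level cuts of $f_1,\dots,f_c$ at $t'$, and let $X'$ be its set of endpoints.

A component of $H-F'$ that contains a vertex of color $i$ has $f_i\le t'$ throughout. For small $\lambda$ we have $2t'+u/8\le s/c$, so the component stays within distance $t'$ of a single cell. This proves (a) for every $F\supseteq F'$. By (3),
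$$\mathbb E|F'|=O(\lambda\,\mathrm{len}(H)/r),\qquad\mathbb E\,\kappa_\sigma(X')=O(\lambda w_\sigma/r).\tag{4}$$

**The sparse case: $w_r\le16R$.** Let $\rho$ be the smallest scale with $w_\rho\le16R$. Take $F=F'$, $Z=Z_\rho$, $X_0=\emptyset$ and $X_1=X$. All scales in the sum in (2) have $w_\sigma>16R$. So (4) gives (b) and (c) in expectation, with $O(\lambda)$ in place of $\eta$. The expected number of classes is $O(\lambda w_\rho/r)=O(1/\lambda)$.

**The dense case: $w_r>16R$.** Apply Lemma 7 to $Y_r$ with $\theta=\lambda^3$, and let $f$ be the distance to $Y^*$, with $f=\infty$ if $Y^*$ is empty. Put
$$t_0=(C_0+1)r,\qquad t_1=r/\sqrt\lambda,\qquad\Lambda=\ln(t_1/t_0).$$
Note that $\Lambda\to\infty$ as $\lambda\to0$. Choose $t\in[t_0,t_1]$ with density $1/(t\Lambda)$. Let $F''$ be the level cut of $f$ at $t$, with endpoints $X''$, and take $F=F'\cup F''$. Call a vertex *inner* if $f\le t$ there, and *outer* otherwise.

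Start with the links $Z_r$ on $X=X'\cup X''$. From each class containing an inner vertex, pick one such vertex. Group the picked vertices by their nearest point of $Y^*$. Connect each group by links of length at most $2t$, and connect the groups by links of length at most $R$. Let $X_0$ be the resulting class. The additional cost is at most
$$2t\,\kappa_r(X')+2t\,\kappa_r(X'')+R|Y^*|.$$

We bound these three terms in expectation. By (4) and $t\le t_1$, the first is $O(\sqrt\lambda\,w_r)$. Each $y\in Y_r$ contributes at most $\int_{|t-f(y)|\le2r}2t\,\frac{dt}{t\Lambda}\le 8r/\Lambda$ to the second, which is therefore $O(w_r/\Lambda)$. The third is at most $\lambda w_r$.

Now use (2), (4), and (3) with $D=r\Lambda$. We obtain (b) in expectation, and
$$\mathbb E\,\mathrm{len}(Z)\le O(u\,\mathrm{len}(H)/r)+O(\sqrt\lambda+1/\Lambda)\sum_{\sigma\le r}(\sigma/r)\,w_\sigma .$$
The terms with $w_\sigma\le16R$ add up to at most $32R<2w_r$. So (c) holds in expectation, with a coefficient that tends to $0$ with $\lambda$.

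It remains to check (d). The point of $Y_r$ nearest to an outer vertex has $f>t-r\ge C_0r$, so it survives the deletion in Lemma 7. Assign the vertex to the component of that point. Outer vertices within distance $2r$ are assigned to the same component.

Every class other than $X_0$ consists of outer vertices joined by links of length at most $2r$, so it is assigned to a single component. Let $X_i$ be the union of the classes assigned to the $i$-th component. It is covered by $q$ balls of radius $r$, and hence has at most $q$ classes. Finally, a component of $H-F$ is either entirely inner, or entirely outer and assigned to one component. This proves (d).

**Derandomization.** By Markov's inequality, with positive probability the quantities $|F|$, $\mathrm{len}(Z)$ and, in the sparse case, the number of classes are all at most four times their expectations. Choose $\lambda$ small enough for (c), and then $k$. The construction depends only on the positions of $t'$ and $t$ among polynomially many function values, so we try all possibilities. ∎

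*Proof of Theorem 9.* Let $W=\mathrm{len}(\Gamma)$, and take $\lambda$ and $k$ from Lemma 10. Let $R_0$ be the least power of two that is at least $W$, and put $R_j=\lambda^jR_0$. Let $J=O(\log(m/\eta))$ be the first index with $R_J\le\eta W/m$, and let $u$ be the largest power of two that is at most $\eta\lambda^2R_J$. Subdivide $\Gamma$ into a network $\Gamma'$ with $O_\eta(m)$ edges, each of length at most $u/8$.

The only *piece* of level $0$ is $\Gamma'$. For $j<J$, apply Lemma 10 with $R=R_j$ to each piece $H$ of level $j$. We say that the edges of $F$ are *cut at level $j$*, and the components of $H-F$ become pieces of level $j+1$. Let $\partial H$ be the set of vertices of $H$ incident to edges cut at earlier levels.

Put $s=2+\lceil\log(J/\eta)\rceil$. The set $Z$ consists of three kinds of links:

1. the links produced by Lemma 10;
2. in each piece of level $J$, a tree on the original vertices of $\Gamma$ that it contains;
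3. in each piece of level $j$, a tree on those of its vertices that are incident to edges cut at levels at most $j-s$.

**Cost of the links.** The second kind costs at most $(m+1)R_J=O(\eta W)$. By (b), $O(W/(\lambda^2R_i))$ edges are cut at level $i$. So the third kind costs $O(\lambda^{s-2}W)$ per level and $O(\eta W)$ in total. The first terms in (c) add up to $O(uW/(\lambda^2R_J))=O(\eta W)$.

For the remaining terms we use a potential. For $j\le J$, the *fragments* of level $j$ are the pieces of level $j$ and the individual edges cut before level $j$. For $j>J$ they are the individual edges of $\Gamma'$. Let $\Phi_j$ be the sum of their diameters.

If the edges of a connected graph are covered by connected subgraphs, its diameter is at most the sum of theirs. Hence
$$0\le\Phi_0\le\Phi_1\le\dots\le W.$$
For a piece $H$ of level $j$ and $j'\ge j$, let $\Phi_{j'}(H)$ be the contribution of the fragments inside $H$. In particular $\Phi_j(H)\le R_j$.

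Fix such a piece, with $r=\lambda^2R_j$, and a scale $\sigma=2^{-i}r$ with $w_\sigma>16R_j$. Fragments of level $j+i+5$ have diameter at most $\sigma/8$. Since $|Y_\sigma|\ge2$, from each $y\in Y_\sigma$ we can follow a path in $H$ until its distance from $y$ first reaches $\sigma/4$. The fragments containing its edges have total diameter at least $\sigma/4$. They lie within distance $3\sigma/8$ of $y$, so different points $y$ use different fragments. Therefore $\Phi_{j+i+5}(H)\ge w_\sigma/4$, which implies
$$w_\sigma\le8\bigl(\Phi_{j+i+5}(H)-\Phi_j(H)\bigr).$$
Summing over all pieces and scales, the remaining terms in (c) are at most
$$8\eta\sum_{i\ge0}2^{-i}\sum_j(\Phi_{j+i+5}-\Phi_j)\le8\eta W\sum_{i\ge0}2^{-i}(i+5)=O(\eta W).$$

**The tree decomposition.** For a piece $H$ of level less than $J$, create a node with bag $\partial H\cup X_0$. Give it one child with bag $\partial H\cup X_0\cup X_i$ for each $i\ge1$. Attach the decomposition of each component of $H-F$ below the child whose part it meets, or below the first node if there is no such child.

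For a piece $H$ of level $J$, create a bag consisting of $\partial H$ and the original vertices in $H$. The other vertices of $H$ induce disjoint paths. We cover them by chains of bags, each of which adds two consecutive vertices to this bag.

By (d), every edge and every link lies in a bag. Once a vertex becomes an endpoint of a cut edge, it belongs to $\partial H$ for all later pieces $H$ containing it. So the bags containing a given vertex are connected. We have a tree decomposition of $\Gamma'$ together with the links, and contracting the links gives one of $\Gamma'/Z$.

For a piece $H$ of level $j$, the vertices of $\partial H$ arising from levels at most $j-s$ lie in one class. By (d), each later level contributes at most $k+1$ classes. The width is therefore $O(ks)=O_\eta(\log\log m)$. ∎

## 5 Approximation Algorithm and its Time Complexity

We first turn Lemma 8 into a light spanner. This is an instance of Le's reduction from light subset spanners to sparse spanner oracles [Le20], which builds on [BLW19]. That reduction is stated for finite graphs, so we give a direct proof. We write $\mathrm{MST}$ for the length of a minimum spanning tree of $P$.

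**Lemma 11.** *Let $\varepsilon\le1/32$, and let $P\subset M$ be a set of at most $n$ points whose ratio of largest to smallest distance is at most $n/\varepsilon$. In $O_\varepsilon(1)\cdot n^{O(1)}$ time we can compute a connected network $S$ containing $P$, of length $O_\varepsilon(\mathrm{MST})$, such that $d_S(p,p')\le(1+32\varepsilon)d(p,p')$ for all $p,p'\in P$.*

*Proof.* Start with a minimum spanning tree. Perform a round for each power of two $\ell$ between the smallest distance and twice the largest, in increasing order. In round $\ell$, take an $\varepsilon\ell$-net $Y$ of $P$. Call $y\in Y$ *active* if it has a *partner* $y'\in Y$ with
$$d(y,y')\le2\ell\quad\text{and}\quad d_S(y,y')>d(y,y')+10\varepsilon\ell .$$
Partners are active too. Add the network of Lemma 8 for the set $U_\ell$ of active points.

**Stretch.** Suppose that $\ell/2<d(p,p')\le\ell$. By induction on distance, $p$ and $p'$ reach their nearest net points by paths of length at most $2\varepsilon\ell$. After round $\ell$ we thus have $d_S(p,p')\le d(p,p')+16\varepsilon\ell$, as required.

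**Length.** Regard the edges of $S$ as intervals. An *$\ell$-guide* is a finite metric tree, mapped by a length-preserving map into the network present before round $\ell$, whose image is within network distance $\varepsilon\ell/4$ of every point of $P$. The initial spanning tree is an $\ell$-guide for every $\ell$. Let $s=\lceil\log(128/\varepsilon)\rceil$.

**Claim.** *From any $\ell$-guide $T$ we can obtain a $2^s\ell$-guide that is shorter by $\Omega(\varepsilon^2\ell|U_\ell|)$.*

Applying the claim along each of the $s$ residue classes of rounds gives $\sum_\ell\ell|U_\ell|=O(s\,\varepsilon^{-2}\,\mathrm{MST})$, which proves the lemma. It remains to prove the claim, and we may assume that $|U_\ell|\ge2$.

Root $T$. Let $T'$ consist of the root and all points having a descendant at distance at least $\ell$. Put $\Delta=\mathrm{len}(T)-\mathrm{len}(T')$. Every point of $T$ is within distance $\ell$ of $T'$, and $T'$ has at most $\Delta/\ell$ leaves other than the root. Call the root, the leaves and the branch points of $T'$ *special*.

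Each active $y$ has a *foot* in $T$ within network distance $\varepsilon\ell/4$. Let $y^\circ$ be the point of $T'$ nearest to this foot, and let $I_y$ be the ball of radius $30\ell$ about $y^\circ$ in $T'$. If $I_y$ contains no special point, it is a path of length $60\ell$. Choose a maximal set $U'$ of active points whose balls $I_y$ contain no special point and are pairwise disjoint.

For every active $y$, the point $y^\circ$ is within $60\ell$ of a special point or of some $z^\circ$ with $z\in U'$. The $61\ell$-neighborhood of these points in $T'$ has length $O(\Delta+\ell|U'|)$, since they cut $T'$ into $O(\Delta/\ell+|U'|)$ paths. The open balls of radius $\varepsilon\ell/4$ about the feet are disjoint, have length at least $\varepsilon\ell/4$, and lie in this neighborhood or in $T\setminus T'$. Hence
$$\varepsilon\ell|U_\ell|=O(\Delta+\ell|U'|).\tag{5}$$

Discard those $y\in U'$ for which the branches of $T\setminus T'$ attached to $I_y$ have total length more than $\varepsilon\ell$. There are at most $\Delta/(\varepsilon\ell)$ of them. For each remaining $y$ fix a partner $y'$, and draw an arc to $z\ne y$ if $y'^\circ\in I_z$. This digraph has out-degree at most one, so it is $3$-colorable. Let $U''$ be a largest color class.

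Process the points $y\in U''$ one at a time, starting from $T'$. At the turn of $y$, the path $I_y$ is untouched and $y'^\circ$ is still present. Add a new arc from $y^\circ$ to $y'^\circ$, mapped to a shortest path in the network after round $\ell$. This closes one cycle.

- If $y'^\circ\in I_y$, then $y$ and $y'$ are within network distance $1.25\varepsilon\ell$ of $y^\circ$ and $y'^\circ$, respectively. The new arc has length at most $d(y,y')+3.5\varepsilon\ell$. The subpath of $I_y$ between its ends has length at least $d(y,y')+7.5\varepsilon\ell$. Delete that subpath.
- Otherwise the new arc has length at most $4\ell$, and the cycle contains one half of $I_y$, of length $30\ell$. Delete that half.

Each step leaves a tree and saves at least $\varepsilon\ell$. Every point of $P$ remains within distance $32\ell$ of the result, which is therefore a $2^s\ell$-guide. The total saving is at least $\Delta+\varepsilon\ell|U''|$. Since $|U'|\le3|U''|+\Delta/(\varepsilon\ell)$, the claim follows from (5). ∎

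**The algorithm.** Let $D$ be the diameter of the input.

*Step 1.* Replace the input by an $(\varepsilon D/n)$-net $P$. The omitted points can be inserted at the end at a total cost of at most $2\varepsilon D\le2\varepsilon\,\mathrm{OPT}$.

*Step 2.* Compute the network $S$ of Lemma 11. Its length is at most $K(\varepsilon)\,\mathrm{OPT}$ for some function $K$.

*Step 3.* Apply Theorem 9 to $S$ with $\eta=\varepsilon/K(\varepsilon)$, obtaining $S'$ and $Z$. Replace $Z$ by a forest with the same classes.

*Step 4.* Use Theorem 4 to find a shortest closed walk in $S'/Z$ through the images of $P$.

**Correctness.** By Lemma 11, this walk has length at most $(1+32\varepsilon)\mathrm{OPT}$. Regard its edges as a multiset of edges of $S'$. Each tree of $Z$ then contains an even number of vertices of odd degree. By adding every link of the visited trees once or twice, we obtain a connected Eulerian multigraph containing $P$. This costs at most $2\,\mathrm{len}(Z)=O(\varepsilon)\mathrm{OPT}$. Shortcutting an Euler tour gives a $(1+O(\varepsilon))$-approximation, and we rescale $\varepsilon$.

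**Time complexity.** Steps 1–3 take $O_\varepsilon(1)\cdot n^{O(1)}$ time. The width in Step 4 is at most $k'\log\log n\le k'^2+(\log\log n)^2$ for some $k'=k'(\varepsilon)$. So this step also takes $O_\varepsilon(1)\cdot n^{O(1)}$ time. This proves part 1 of Theorem 1. ∎

## 6 Hardness of Approximation

Let $M$ now be a homogeneous manifold with a thick model $G$.

### 6.1 Drawing the complete graph

The following lemma is the Lie-algebraic part of the characterization of thick groups in [HMT22]. We include its short proof.

**Lemma 12.** *There are $A\in\mathfrak g$, nonzero $X,Y\in\mathfrak g$ and $\alpha,\beta>0$ such that $[A,X]=\alpha X$, $[A,Y]=-\beta Y$, and $Z=[X,Y]$ commutes with $A$, $X$ and $Y$.*

*Proof.* Two nonzero weights are not positive multiples of each other, so they have opposite signs at some $A$. Thus $\mathrm{ad}\,A$ has eigenvectors $X$ and $Y$ with eigenvalues $\alpha>0$ and $-\beta<0$. All such eigenvectors lie in the nilpotent ideal $[\mathfrak g,\mathfrak g]$. Choose each of them as deep as possible in the lower central series of this ideal.

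If $Z\ne0$, it is a deeper eigenvector with eigenvalue $\alpha-\beta$, so $\alpha=\beta$ and $[A,Z]=0$. If $[X,Z]$ or $[Y,Z]$ were nonzero, it would be a deeper eigenvector with eigenvalue $\alpha$ or $-\beta$. ∎

**Lemma 13.** *For all large $n$ there are $g=\Theta(\log n)$, points $o_1,\dots,o_n\in M$, and curves $\gamma_{uv}$ for all ordered pairs $u\ne v$, with the following properties.*

1. *The curve $\gamma_{uv}$ starts at $o_u$, has length at least $g$, and consists of $O(g)$ shortest paths of length $O(1)$. We call it a leg, and its other end its tip.*
2. *The legs $\gamma_{uv}$ and $\gamma_{vu}$ are at distance exactly $g$, attained by their tips.*
3. *Any other two legs starting at different points $o_u$ are at distance at least $2g$.*

*Proof.* Write $x(\cdot),y(\cdot),z(\cdot),a(\cdot)$ for the one-parameter subgroups of $X,Y,Z,A$. They satisfy
$$a(\tau)x(s)a(-\tau)=x(e^{\alpha\tau}s),\qquad a(\tau)y(t)a(-\tau)=y(e^{-\beta\tau}t),\qquad y(-t)x(s)y(t)=x(s)z(st).$$

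**A distance bound.** For $p=x(s)y(t)z(w)a(\tau)$ we have
$$\mathrm{Ad}(p)A=A-\alpha sX+\beta tY+\beta stZ,$$
$$\mathrm{Ad}(p)X=e^{\alpha\tau}(X-tZ),\qquad\mathrm{Ad}(p)Y=e^{-\beta\tau}(Y+sZ).$$
The vectors $X$ and $Y$ are independent modulo $\ker\mathrm{ad}\,A$, which contains $A$ and $Z$. Hence $\|\mathrm{Ad}(p)\|=\Omega(\max\{|s|,|t|,e^{\alpha\tau},e^{-\beta\tau}\})$. On the other hand, $\|\mathrm{Ad}(p)\|\le e^{O(d(1,p))}$.

If $p'$ has coordinates $s+\Delta s$, $t+\Delta t$ and $\tau+\Delta\tau$, then
$$p^{-1}p'=x(e^{-\alpha\tau}\Delta s)\,y(e^{\beta\tau}\Delta t)\,z(w')\,a(\Delta\tau)$$
for some $w'$. Therefore
$$d(p,p')\ge\Omega\bigl(\max\{\ln|\Delta s|-\alpha\tau,\ \ln|\Delta t|+\beta\tau,\ |\Delta\tau|\}\bigr)-O(1).\tag{6}$$

**Paths in $G$.** Give vertex $u$ the label $s_u=un$. Give the unordered pairs $\pi$ distinct labels $t_\pi\in\{n,2n,\dots,n^3\}$. Put
$$D=\frac{5\ln n}{\min(\alpha,\beta)},\qquad\tau_0=\frac{\ln n}{2\beta},\qquad o_u=x(s_u)a(-D).$$

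For $u\in\pi$, the *stem* of $\pi$ at $u$ first goes from $o_u$ to $x(s_u)y(t_\pi)a(-D)$ by increasing $t$. This step has length $O(1)$, as $e^{-\beta D}t_\pi\le1$. The stem then increases $\tau$ until it reaches $x(s_u)y(t_\pi)$.

For $\pi=\{u,v\}$ with $u<v$, we join the ends of the two stems by a *bridge*. Put $\xi=s_v-s_u$ and $\zeta=\xi t_\pi$. The element leading from one end to the other is
$$y(-t_\pi)x(\xi)y(t_\pi)=x(\xi)z(\zeta)=x(\xi-\zeta)\;y(-1)\;x(\zeta)\;y(1).$$
The bridge performs these four right multiplications in turn. Both arguments of $x$ have absolute value at most $n^5$. We trace each such factor as $x(\omega)=a(D)\,x(e^{-\alpha D}\omega)\,a(-D)$, by a path of length $O(\log n)$. Throughout the bridge, $\tau\ge0$ and $|t-t_\pi|\le1$.

The two stems and the bridge form a path $\Pi_\pi$ of length $O(\log n)$ from $o_u$ to $o_v$. Its two *end parts* are the portions of the stems with $\tau\le-\tau_0$, and the rest is its *middle part*. We need two separation properties.

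- End parts at different vertices are $\Omega(\log n)$ apart. Indeed, they have $\tau\le0$ and $|\Delta s|\ge n$, so (6) applies.
- The middle part of $\Pi_\pi$ is $\Omega(\log n)$ away from $\Pi_{\pi'}$ for $\pi'\ne\pi$. Indeed, let $p$ lie in the middle part, so that $\beta\tau\ge-\frac12\ln n$. A point of $\Pi_{\pi'}$ either has $|\Delta t|\ge n-2$, or lies on the first step of a stem and has $|\Delta\tau|\ge D-\tau_0$. In both cases (6) applies.

**Legs in $M$.** Sample each part at spacing at most $1$, map the samples to $M$ by a quasi-isometry, and join consecutive images by shortest paths. Both separation properties persist. Choose $g=\Theta(\log n)$ so that the distances in them are at least $2g$.

For $\pi=\{u,v\}$ with $u<v$, follow $\Pi_\pi$ from $o_u$ until its distance to the end part at $v$ first equals $g$. This happens in the middle part and defines $\gamma_{uv}$. Let $\gamma_{vu}$ be the portion of the end part at $v$ that runs from $o_v$ to a point nearest to the tip of $\gamma_{uv}$.

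Properties 2 and 3 follow. The points $o_u$ and $o_v$ also lie on other paths, so they are at distance at least $2g$ from the tip of $\gamma_{uv}$. Hence both legs have length at least $g$. ∎

### 6.2 Ladders

Let $\ell_{uv}$ be the length of $\gamma_{uv}$. In this subsection and the next, constants in $O(\cdot)$ do not depend on $\theta$.

**Lemma 14.** *For every small constant $\theta>0$ there are $\delta\in[n^{-O(1)},1]$ and pairwise disjoint sets $Q_{uv}$, of total size $n^{O(1)}$, with the following properties.*

1. *Every point of $Q_{uv}$ is within distance $1$ of $\gamma_{uv}$, and the union of all the sets is $\delta/(1+\theta)$-separated.*
2. *$\delta|Q_{uv}|\ge2\ell_{uv}-O(\theta g)$.*
3. *The set $Q_{uv}$ can be visited by a walk from $o_u$ to the tip of $\gamma_{uv}$, and also by a closed walk from $o_u$, each of length at most $2\ell_{uv}+O(\theta g)$.*

*Proof.* By Lemma 13, $M$ has exponential growth, so its dimension is at least two. By homogeneity there is $\iota\in(0,1/3)$ such that, at every point, the exponential map is $(1+\theta)$-bi-Lipschitz on the ball of radius $3\iota$. Cut each leg into $O(g/\iota)$ geodesic segments of length at most $\iota$. Put $\delta=c'\theta^3\iota^2/(n^2g)$ for a small constant $c'$.

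Process the segments one at a time. In exponential coordinates at its start, a segment of length $l$ is the interval $[0,l]\times\{0\}$ of a coordinate plane. Its *ladder* is
$$\{(i\delta,j\delta):0\le i\le l/\delta,\ j\in\{0,1\}\}+\mathbf v,$$
where $i$ is an integer and the shift $\mathbf v\in\delta\mathbb Z^2\cap[0,\theta\iota]^2$ is still to be chosen. We discard all its points that are within distance $\delta$ of a point of an earlier ladder.

There are $O(n^2g/\delta)$ earlier points. Each is within distance $\delta$ of $O(1)$ grid points, and each grid point lies in the ladder for $O(\iota/\delta)$ shifts. There are at least $(\theta\iota/\delta)^2$ shifts. So for some shift we discard only $O(n^2g/(\theta^2\iota))\le\theta\iota/\delta$ points. Use this shift, and let $Q_{uv}$ be the union of the ladders of $\gamma_{uv}$. Properties 1 and 2 follow.

For property 3, a ladder can be traversed once in a zigzag, or twice, going out along one row and back along the other. Either way costs at most $(1+\theta)2l+O(\delta)$. Moving between consecutive ladders costs $O(\theta\iota)$. Summing over the segments gives both walks. ∎

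### 6.3 The reduction

Let $H$ be a graph on $\{1,\dots,n\}$ as in Theorem 3. We may assume that it has no isolated vertices. Define
$$P_u=\bigcup_{v:\,uv\in E(H)}Q_{uv},\qquad P_H=\bigcup_uP_u .$$
For small $\theta$, each $P_u$ is nonempty. Let $L$ be the total length of the legs used. Since $H$ has bounded degree, $L=O(ng)$.

**Hamiltonian graphs.** Follow a Hamiltonian cycle of $H$. At vertex $u$, enter at the tip of the leg of the incoming edge and walk to $o_u$. Cover the legs of unused edges by closed walks. Then walk to the tip of the leg of the outgoing edge and cross the gap of length $g$. By Lemma 14,
$$\mathrm{OPT}(P_H)\le2L+ng+O(\theta ng).$$

**Graphs far from Hamiltonian.** Every edge of a tour of $P_H$ has length at least $\delta/(1+\theta)$. An edge between $P_u$ and $P_v$, for $u\ne v$, has length at least $g-2$ if $uv\in E(H)$, and at least $2g-2$ otherwise.

These edges define a closed walk through all vertices of $H$. Give adjacent pairs cost $1$ and other pairs cost $2$. This is a metric, so by shortcutting the walk costs at least $(1+c_0)n$. Charging $\delta/(1+\theta)$ to every tour edge and counting the excess on the edges between different sets, we get
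$$\mathrm{OPT}(P_H)\ge\frac{\delta|P_H|}{1+\theta}+(g-3)(1+c_0)n\ge2L+(1+c_0)ng-O(\theta ng)-O(n).$$
For small $\theta$ and large $n$, the two bounds differ by a factor greater than $1+\varepsilon_0$, where $\varepsilon_0>0$ depends only on $M$.

**Complexity of the reduction.** The sets $Q_{uv}$ depend only on $M$ and $n$. A polynomial-size table can list their points and pairwise distances to accuracy $n^{-C}$, for a constant $C$ large enough to preserve the gap. Given this table, the reduction only selects a subset. So a polynomial-time $(1+\varepsilon_0)$-approximation implies $\mathsf{NP}\subseteq\mathsf{P/poly}$.

If $M$ is explicit, we use $M$ itself as the model and compute the table. It is thick in the cases of interest; in general, if its own weights lay on a ray, Lemma 7 would apply to $M$, which Remark 15 below excludes. The data of Lemma 12 can be taken algebraic. The whole construction lies in a ball of radius $O(\log n)$ and tolerates errors of size $n^{-C}$. In exponential coordinates on this ball, the metric tensor, its inverse and its derivatives are computable and bounded by $n^{O(1)}$. Distances and short geodesics can therefore be approximated in polynomial time, using shortest paths in a fine grid and numerical integration. The reduction is then uniform, which completes the proof of Theorem 1. ∎

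**Remark 15.** *No manifold has both a thin and a thick model.* Suppose one does. Take a bounded-degree expander $H$ on $n$ vertices, and draw it using its legs and shortest paths between matching tips. Let $Y$ be an $r$-net of the drawing, where $(C_0+1)r=g/5$. It has $O(n)$ points and diameter $O(r)$, so Lemma 7 applies with a constant $\lambda$ and any $\theta$. By Lemma 13, a ball of radius $g/5$ meets the drawings of $O(1)$ edges. Removing the $O(\theta n)$ edges that come within distance $g/5$ of $Y^*$ therefore leaves components of at most $q$ vertices. For small $\theta$ and large $n$, this contradicts expansion.

## 7 Conclusion

We have shown that the existence of an approximation scheme for TSP in a homogeneous manifold is decided by whether the weights of its model lie on a ray. Several questions remain.

- Does the same dichotomy hold for Steiner tree? Theorem 9 applies to any network, but the algorithm would need a light banyan, and our ladders exploit the parity constraints of tours.
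- What is the best dependence on $\varepsilon$ in a thin manifold? Can $\mathbb H^2\times\mathbb R$ be handled as fast as $\mathbb H^3$ is in [KOSW26]?
- Our algorithm uses points outside the input. Is there a scheme for thin manifolds that reads only the distance matrix?
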